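\documentclass[oneside,12pt]{amsart}
\usepackage{amscd,amssymb,amsmath,mathrsfs,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

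\title[Mori fibrations with smooth total space]
{Mori fibrations with smooth total space and singular base in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14J45, 14B05}

\begin{abstract}
We show that in no positive characteristic does smoothness of the total space
force the base of a Mori fibration to have mild singularities.
The base may fail to be log canonical or Cohen--Macaulay, even if the total space is a
smooth Fano variety, all fibers have the same dimension, and the generic fiber is geometrically normal.
In fact, every Frobenius sandwich of projective space occurs in this way.
The proof uses a foliation on a projective bundle of large rank whose degeneracy locus has
dimension bounded independently of that rank.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$.
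A morphism $f:X\ra S$ onto a normal projective variety of smaller dimension is a
\emph{Fano fibration} if $f_*\O_X=\O_S$ and $-K_X$ is relatively ample.
It is a \emph{Mori fibration} if, in addition, all curves contracted by $f$ are numerically proportional.
Mori fibrations are the steps in which the minimal model program lowers the dimension.
To continue the program on $S$, one has to know that the singularities of $S$ are mild.

In characteristic zero this is the case. The base has klt singularities by a theorem of Fujino \cite{Fujino},
and is in particular Cohen--Macaulay. It is smooth if it is a surface \cite{ABW}, and it is of Fano type if
$X$ is a Fano variety \cite{PS}. Confirming a conjecture of McKernan and Shokurov, Birkar \cite{Birkar}
bounded its log discrepancies from below by a positive number that depends only on $\dim(X)$.

Now suppose the characteristic is $p>0$. For smooth threefolds the base is still smooth, by Koll\'ar's classification
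of extremal rays \cite{Kollar}. On the other hand, Tanaka \cite{Tanaka 2020} found for $p=2$ and $p=3$
Mori fiber spaces with klt total space whose base is not klt.
This leaves the problem whether such behavior disappears when the total space is smooth,
at least for all but a few primes. We show that it does not.

To state the results, call a normal variety $S$ a \emph{Frobenius sandwich} of a smooth projective
variety $P$ if there is a finite surjection $P\ra S$ with $k(P)^p\subset k(S)$.
These are the quotients of $P$ by arbitrary foliations, with no condition on the singularities of the foliation.

\begin{maintheorem}
{\rm (See \ref{main fano}.)}
Let $p>0$ be arbitrary and let $S$ be a Frobenius sandwich of $\PP^n$, $n\geq 1$.
Then there is a smooth Fano variety $X$ of Picard number two with an equidimensional
Mori fibration $f:X\ra S$ whose generic fiber is geometrically normal.
\end{maintheorem}

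Every normal hypersurface $z^p=\varphi(x_1,\ldots,x_n)$ is an open subset of such a sandwich.
Together with a second family of examples, this answers the problem:

\begin{maintheorem}
{\rm (See \ref{main singularities}.)}
In every characteristic $p>0$, there are equidimensional Mori fibrations $X\ra S$ on smooth Fano varieties,
with geometrically normal generic fiber, of each of the following two kinds:
\begin{enumerate}
\item The base is a surface that is not log canonical.
\item The base is a threefold that is not Cohen--Macaulay.
\end{enumerate}
\end{maintheorem}

If we do not insist that $X$ is a Fano variety, then $\PP^n$ may be replaced by any smooth projective variety,
and the relative dimension can be chosen independently of the singularities:

\begin{maintheorem}
{\rm (See \ref{main bounded}.)}
Let $S$ be a Frobenius sandwich of a smooth projective variety of dimension $n\geq 1$.
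For each $l\geq 10pn^2$ there is a Mori fibration $X\ra S$ with smooth total space and geometrically normal generic fiber,
all of whose fibers have dimension $l$.
\end{maintheorem}

In particular, the statement of McKernan and Shokurov fails for smooth varieties of dimension $40p+2$.
The construction can also be iterated, at the price of increasing the relative Picard number:

\begin{maintheorem}
{\rm (See \ref{main height}.)}
Let $S$ be a normal variety admitting a finite purely inseparable surjection from a smooth projective variety.
Then $S$ is the base of an equidimensional Fano fibration with smooth total space and geometrically integral generic fiber.
\end{maintheorem}

Let us explain the method. Suppose that $S$ is the quotient of $P$ by a vector field $\theta$.
The zeros of $\theta$ are responsible for the singularities of $S$.
On a projective bundle $H\ra P$ with fiber coordinates $t,x_1,\ldots,x_N$ we consider
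$$
\delta=t^m\theta+\sum_{i=1}^N x_i^{m+1}\frac{\partial}{\partial x_i}.
$$
The quotient $W=H/\delta$ maps to $S$. Three quantities do not grow with $N$:
the dimension of the singular locus of $W$, the amount by which the canonical class changes in passing
from $H$ to $W$, and the degree needed to apply Bertini's Theorem on $W$.
The anticanonical degree of the fibers of $H$ does grow with $N$. So for large $N$,
a general complete intersection $X\subset W$ avoids the singularities and still has relatively ample
anticanonical class. The exponent $m$ serves a separate purpose. In general $\theta$ has poles of high order.
The factor $t^m$ absorbs them, so that they affect $K_X$ only in the fiber direction, where there is room to spare.
This is what makes $X$ a Fano variety, however complicated $S$ may be.

Several ingredients have precedents. Waldron and Witaszek \cite{WW} used the derivation
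$\sum x_i^2\partial/\partial x_i$, and an invariant divisor avoiding its zeros, to construct a smooth Fano fourfold
with $H^1(X,\O_X)\neq0$ in characteristic two. The second summand of $\delta$ is modeled on their derivation.
Removing the singularities of a quotient by a general complete intersection is the method of Godeaux and Serre \cite{Serre}.
Foliations in which vector fields on one factor are multiplied by homogeneous forms on another factor appear in the work of
Moret-Bailly \cite{MB} and, over imperfect fields, of Tanaka \cite{Tanaka 2026}.

We do not claim that our generic fibers are smooth. They are regular Fano varieties over the imperfect field $k(S)$,
and we only bound the codimension of their locus of non-smoothness.
Whether the base can be non-klt when both the total space and the generic fiber are smooth is not decided here.
We have made no attempt to minimize the relative dimension.

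\medskip
Section \ref{Foliations} collects what we need about foliations, and describes Frobenius sandwiches by graded derivations.
In Section \ref{Bundle} we introduce the foliated projective bundle, and in Section \ref{Linear systems}
we study linear systems on its quotient. Section \ref{Complete intersections} contains the construction of $X$.
The existence theorems are deduced in Section \ref{Fibrations}, and the final Section \ref{Singularities} treats explicit singularities.

\section{Foliations and Frobenius sandwiches}
\label{Foliations}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are integral.
We identify the underlying spaces of schemes related by a finite purely inseparable surjection.
A \emph{regular foliation} of rank $r$ on a smooth variety $U$ is a subbundle $\shG\subset\Theta_U$ of rank $r$
that is closed under brackets and $p$-th powers. The quotient $U'=U/\shG$ has as structure sheaf the functions annihilated by $\shG$.
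We use the following facts from Ekedahl's theory \cite{Ekedahl}: the variety $U'$ is smooth, the map
$q:U\ra U'$ is finite and flat of degree $p^r$ with $\Omega^1_{U/U'}=\shG^\vee$, and
\begin{equation}
\label{canonical formula}
q^*\omega_{U'}\simeq\omega_U\otimes\det(\shG)^{\otimes 1-p}.
\end{equation}
If the differentials of $y_1,\ldots,y_r$ form a basis of $\shG^\vee$ at a closed point, then near this point
\begin{equation}
\label{presentation}
\O_U=\O_{U'}[T_1,\ldots,T_r]/(T_1^p-b_1,\ldots,T_r^p-b_r),\qquad b_i=y_i^p.
\end{equation}
Indeed, the $y_i$ generate the algebra by Nakayama's Lemma, and both sides have the same rank.

\begin{lemma}
\label{smooth quotient map}
Let $g:U\ra P$ be a smooth morphism of smooth varieties, and let $\shG$ and $\shF$ be regular foliations on $U$ and $P$
with $dg(\shG)=g^*\shF$. Then the induced morphism $U/\shG\ra P/\shF$ is smooth.
\end{lemma}

\proof
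Work at a closed point of $U$ and its images. Since $U$ is smooth, the presentation \eqref{presentation} shows that
$db_1,\ldots,db_r$ form a basis for the kernel of the map from the cotangent space of $U/\shG$ to that of $U$.
The same holds for $P\ra P/\shF$.

Choose functions $y_1,\ldots,y_s$ on $P$ giving a basis of $\shF^\vee$. As $\shG\ra g^*\shF$ is surjective,
they extend to functions $y_1,\ldots,y_r$ on $U$ giving a basis of $\shG^\vee$.
Let $\alpha$ be a cotangent vector of $P/\shF$ that becomes zero on $U/\shG$.
It vanishes on $U$, hence on $P$, because $g$ is smooth. So it is a linear combination of $db_1,\ldots,db_s$.
These remain independent on $U/\shG$, whence $\alpha=0$. Thus all cotangent maps are injective.
\qed

\medskip
Next we record how to produce invariant functions.

\begin{lemma}
\label{trace}
Let $R$ be a smooth $k$-algebra, and let $\delta_1,\ldots,\delta_r$ be commuting derivations with $\delta_j^p=0$
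that are linearly independent at every closed point. Let $R'\subset R$ be their common kernel.
Then $\Delta=\delta_1^{p-1}\cdots\delta_r^{p-1}$ is a surjective $R'$-linear map $R\ra R'$.
\end{lemma}

\proof
Clearly $\Delta$ is $R'$-linear with image in $R'$. The derivations define a free action of $\alpha_p^r$, so
$\Spec(R)\ra\Spec(R')$ is a torsor (\cite{Mumford}, \S12, Theorem 1).
After the faithfully flat base change $R'\subset R$, the algebra becomes $R[T_1,\ldots,T_r]/(T_1^p,\ldots,T_r^p)$,
with $\delta_j=\partial/\partial T_j$. Here $\Delta$ sends $(T_1\cdots T_r)^{p-1}$ to $\pm1$.
\qed

\medskip
Now let $P$ be a smooth projective variety of dimension $n$, and let $S$ be a Frobenius sandwich of $P$.
Then $\O_S=\O_P\cap k(S)$, and conversely each field between $k(P)^p$ and $k(P)$ yields a sandwich by this formula.
The variety $S$ is finite over the Frobenius twist $P^{(p)}$, hence projective.
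We write $[k(P):k(S)]=p^s$ and call $s$ the \emph{rank}. For $s=0$ we have $S=P$, and for $s=n$ we have $S=P^{(p)}$.

Fix a very ample invertible sheaf $\shL$ on $P$, and form the sheaf of graded algebras
$\shA=\bigoplus_{i\in\ZZ}\shL^{\otimes i}$.

\begin{definition}
\label{admissible}
Let $r\geq s\geq 1$, and let $m\geq1$ be prime to $p$. An \emph{admissible system} of length $r$ and degree $m$ for $(P,S,\shL)$
consists of $k$-derivations $\theta_1,\ldots,\theta_r$ of $\shA$, homogeneous of degree $m$, such that:
\begin{enumerate}
\item They commute, and $\theta_j^p=0$.
\item They annihilate $\O_S\subset\shA$.
\item Any $s$ of the induced maps $\shL^{\otimes -m}\ra\Theta_P$ are generically linearly independent.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{admissible exist}
Suppose $s\geq 1$. For each $r\geq s$ there is an admissible system of length $r$ for $(P,S,\shL)$.
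After replacing $\shL$ by a power, there is one of degree $m=1$.
\end{proposition}

\proof
Choose a $p$-basis for $k(S)\subset k(P)$, and let $\partial_1,\ldots,\partial_s$ be the dual $k(S)$-derivations.
They commute and satisfy $\partial_i^p=0$. Pick a non-zero $z\in H^0(P,\shL)$.
The generic stalk of $\shA$ is $k(P)[z^{\pm1}]$, and we extend the derivations to it by $\partial_i(z)=0$.
They are then rational sections of the coherent sheaf of derivations of $\shA$ of degree zero.
Since $\shL$ is ample, there is an integer $a\geq 0$ and a non-zero $h\in H^0(P,\shL^{\otimes a})$ such that all $h\partial_i$ are regular.

The $zh^p\partial_i$ are regular derivations of degree $m=pa+1$. Each $\partial_i$ annihilates $zh^p$, so they satisfy
conditions (i) and (ii), and so do their $k$-linear combinations. Any $r$ general linear combinations also satisfy (iii).
On the subalgebra $\bigoplus_i\shL^{\otimes mi}$, regraded by $i$, they have degree one.
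\qed

\section{A foliated projective bundle}
\label{Bundle}

In this and the next two sections we fix $(P,S,\shL)$ and an admissible system $\theta_1,\ldots,\theta_r$ of degree $m$.
Let $N\geq r+2$ be an integer. Choose an $N\times r$-matrix $(a_{ij})$ over $k$ all of whose $r\times r$-minors are non-zero,
and consider the derivations
$$
D_j=\sum_{i=1}^Na_{ij}x_i^{m+1}\frac{\partial}{\partial x_i},\qquad 1\leq j\leq r
$$
of $k[x_1,\ldots,x_N]$. They commute. The $p$-th power of $x^{m+1}\partial/\partial x$ sends $x$ to
$x^{1+pm}\prod_{i=0}^{p-1}(1+im)$, which vanishes because $m$ is prime to $p$. Hence $D_j^p=0$.

Let $\Xi\subset\AA^N$ be the closed cone where $D_1,\ldots,D_r$ and the Euler field $\sum x_i\partial/\partial x_i$
are linearly dependent. It contains the origin. The following bound, which does not involve $N$, is the basis for the whole construction.

\begin{lemma}
\label{degeneracy}
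We have $\dim(\Xi)\leq r$.
\end{lemma}

\proof
For $\lambda\in k^r$ put $\ell_i(\lambda)=\sum_ja_{ij}\lambda_j$. A point $x\neq0$ lies in $\Xi$ if and only if there are
$\lambda\neq0$ and $\mu\in k$ with
$$
x_i\bigl(\ell_i(\lambda)x_i^m-\mu\bigr)=0\quad\text{for all $1\leq i\leq N$}.
$$
If $\mu\neq0$ we may scale so that $\mu=1$. For each $\lambda$ there are then only finitely many solutions $x$, so these points
form a set of dimension at most $r$. If $\mu=0$, then $x_i=0$ unless $\ell_i(\lambda)=0$.
By the choice of the matrix, the latter happens for at most $r-1$ indices.
So these points lie in finitely many coordinate subspaces of dimension $r-1$.
\qed

\medskip
Give $\shA[t_1,\ldots,t_r,x_1,\ldots,x_N]$ the bigrading
$$
\deg(\shL^{\otimes i})=(i,0),\qquad\deg(t_j)=(-1,1),\qquad\deg(x_i)=(0,1).
$$
The torus $\GG_m^2$ acts freely on $\tilde{H}=\Spec_P(\shA)\times(\AA^{r+N}\smallsetminus\{0\})$.
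The quotient is a projective bundle $g:H\ra P$ with fiber $\PP^{N+r-1}$.
The functions of bidegree $(a,b)$ form an invertible sheaf $\O_H(a,b)$, and $\O_H(1,0)=g^*\shL$.
The sheaf $\O_H(0,1)$ is relatively very ample, and is globally generated by the $x_i$ and the products $zt_j$
with $z\in H^0(P,\shL)$. It therefore defines a closed embedding of $H$ into the product of $P$ with a projective space.
In particular, $\O_H(a,b)$ is very ample for $a,b\geq1$. The Euler sequence gives
\begin{equation}
\label{canonical H}
\omega_H^{-1}=g^*\omega_P^{-1}\otimes\O_H(-r,N+r).
\end{equation}

On $\tilde{H}$ we have the derivations
$$
\delta_j=t_j^m\theta_j+D_j,\qquad 1\leq j\leq r,
$$
where $\theta_j$ acts only on $\shA$, and $D_j$ only on the variables $x_i$.
They are homogeneous of bidegree $(0,m)$, commute, and satisfy $\delta_j^p=0$.
Restricted to functions of bidegree zero, they define a homomorphism
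\begin{equation}
\label{foliation map}
\O_H(0,-m)^{\oplus r}\lra\Theta_H.
\end{equation}
Let $U\subset H$ be the open set where $(x_1,\ldots,x_N)\not\in\Xi$, and let $B\subset\PP^{N-1}$ be the open set defined by the same condition.

\begin{proposition}
\label{regular foliation}
We have $\dim(H\smallsetminus U)\leq n+2r-1$. Over $U$, the map \eqref{foliation map} is an isomorphism onto
a regular foliation $\shG$ of rank $r$. Likewise, the $D_j$ define a regular foliation $\shG_B$ of rank $r$ on $B$.
\end{proposition}

\proof
Each fiber of $H\smallsetminus U\ra P$ is the projectivization of $\AA^r\times\Xi$, so the bound follows from Lemma \ref{degeneracy}.
By definition of $\Xi$, the $D_j$ give independent tangent vectors at each point of $B$.
The projection $U\ra B$ carries $\delta_j$ to $D_j$, so \eqref{foliation map} is the inclusion of a subbundle over $U$.
For local functions $u,v$ of bidegree $(0,-m)$ we have
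$$
[u\delta_i,v\delta_j]=u\delta_i(v)\,\delta_j-v\delta_j(u)\,\delta_i\qquad\text{and}\qquad
(u\delta_j)^p=(u\delta_j)^{p-1}(u)\,\delta_j,
$$
the latter by Hochschild's formula. With Jacobson's formula for the $p$-th power of a sum, this shows that
the subbundle is closed under brackets and $p$-th powers. The same formulas apply on $B$.
\qed

\medskip
Let $\O_W\subset\O_H$ be the common kernel of the $\delta_j$. This defines a Frobenius sandwich $q:H\ra W$.
The open subset $U'=U/\shG$ of $W$ is smooth. Since the $\delta_j$ annihilate $\O_S$, we get a commutative square
$$
\begin{CD}
H @>q>> W\\
@VgVV @VVV\\
P @>>> S.
\end{CD}
$$
Combining \eqref{canonical formula} and \eqref{canonical H}, we find that over $U$
\begin{equation}
\label{canonical W}
q^*\omega_{U'}^{-1}\simeq g^*\omega_P^{-1}\otimes\O_H\bigl(-r,\,N+r-mr(p-1)\bigr).
\end{equation}

Let $P_0\subset P$ be the dense open set where any $s$ of the maps $\theta_j:\shL^{\otimes-m}\ra\Theta_P$ are linearly independent.
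Let $U_0\subset U$ be the set of points over $P_0$ at which at least $s$ of the $t_j$ are non-zero, and let $U_0'\subset U'$ be its image.

\begin{proposition}
\label{smooth locus}
The morphism $U_0'\ra S$ is smooth.
\end{proposition}

\proof
Over $P_0$, any $s$ of the $\theta_j$ span one and the same subbundle $\shF\subset\Theta_{P_0}$, namely the one whose generic stalk consists of the
$k(S)$-derivations of $k(P)$. This is a regular foliation, and $P_0/\shF$ is open in $S$.
The differential of $g$ sends $\delta_j$ to $t_j^m\theta_j$, so $dg(\shG)=g^*\shF$ on $U_0$.
Now apply Lemma \ref{smooth quotient map}.
\qed

\section{Linear systems on the quotient}
\label{Linear systems}

If $a$ and $b$ are divisible by $p$, let $\O_W(a,b)\subset\O_H(a,b)$ be the common kernel of the $\delta_j$.
The $p$-th power of a local generator of $\O_H(a/p,b/p)$ is a local basis for it. So $\O_W(a,b)$ is an invertible sheaf on $W$ with
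preimage $\O_H(a,b)$, and it is globally generated for $a,b\geq 0$.

In positive characteristic, global generation is not enough for Bertini's Theorem.
We say that a space of sections of an invertible sheaf $\mathscr{N}$ \emph{generates the first jets} at a closed point $w$
if it surjects onto $\mathscr{N}_w/\maxid_w^2\mathscr{N}_w$. If this holds at all closed points, the sections define an unramified morphism to projective space.
For an unramified morphism from a smooth scheme of finite type over an infinite field, the preimage of a general hyperplane
is a smooth divisor, possibly empty (\cite{Jouanolou}, Chapter I, Theorem 6.3). This is the form of Bertini's Theorem we shall use.

Set
$$
d=(m+2)rp\qquad\text{and}\qquad M=H^0(W,\O_W(0,d)).
$$
Again $d$ does not involve $N$. Let $Z\subset U$ be the locus $t_1=\cdots=t_r=0$. Then $Z=P\times B$.
The $\delta_j$ preserve its ideal and act on it as the $D_j$. Writing $B'=B/\shG_B$, we thus get a morphism
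$$
\iota:P\times B'\lra U'
$$
from a smooth variety, with image $q(Z)$. The restriction to $Z$ of an element of $M$ is a form of degree $d$ in the $x_i$
annihilated by the $D_j$, and each such form is itself an element of $M$.
These forms make up a linear system $M_B$ on $B'$, and $\iota^*M$ is the preimage of $M_B$ under the second projection.

\begin{proposition}
\label{jets}
The following holds:
\begin{enumerate}
\item The space $M$ generates the first jets at each closed point of $U'\smallsetminus q(Z)$.
\item The space $M_B$ generates the first jets at each closed point of $B'$.
\item The sheaf $\O_W(2rp,d)$ is very ample on each closed subscheme of $W$ contained in $U'$.
\end{enumerate}
\end{proposition}

\proof
Put $e=d-mr(p-1)=2rp+mr$, and let $a$ be divisible by $p$. Apply Lemma \ref{trace} to the preimages in $\tilde{H}$ of affine open subsets of $U$,
and take homogeneous components. We see that
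$$
\Delta=\delta_1^{p-1}\cdots\delta_r^{p-1}:\O_H(a,e)\lra\O_W(a,d)
$$
is $\O_W$-linear and surjective over $U'$.

Let $u\in U$ be a closed point with image $w$. By \eqref{presentation}, the ring $\O_{H,u}/\maxid_w\O_{H,u}$ is isomorphic to
$k[T_1,\ldots,T_r]/(T_1^p,\ldots,T_r^p)$. Hence $\maxid_u^{rp}\subset\maxid_w\O_{H,u}$ and
$\maxid_u^{2rp}\subset\maxid_w^2\O_{H,u}$. So $\Delta$ induces a surjection
$$
\O_H(a,e)_u/\maxid_u^{2rp}\O_H(a,e)_u\lra\O_W(a,d)_w/\maxid_w^2\O_W(a,d)_w.
$$
Since $\Delta$ is defined on all of $H$, the global sections of $\O_W(a,d)$ generate the first jets at $w$ as soon as
those of $\O_H(a,e)$ surject onto the left side. Note also that if sections of some invertible sheaf generate the first jets at $u$,
then their products of length $i$ surject modulo $\maxid_u^{i+1}$.

For (i), suppose $t_j(u)\neq0$, and pick $z\in H^0(P,\shL)$ not vanishing at $g(u)$.
The global sections of $\O_H(0,1)$, divided by $zt_j$, include the functions $z'/z$ with $z'\in H^0(P,\shL)$,
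and the fiber coordinates $t_i/t_j$ and $x_i/(zt_j)$. So they generate the first jets at $u$.
As $e\geq 2rp$, the criterion applies with $a=0$.

For (ii), repeat the argument with $\PP^{N-1}$, the $D_j$ and $\O(1)$ in place of $H$, the $\delta_j$ and $\O_H(0,1)$.

For (iii), write $\O_H(2rp,e)=\O_H(1,1)^{\otimes 2rp}\otimes\O_H(0,mr)$. The sheaf $\O_H(1,1)$ is very ample and the second factor is globally generated,
so the criterion applies at every closed point of $U$. Moreover, the global sections of $\O_W(2rp,d)$ separate points, because
they include the $p$-th powers of the sections of the very ample sheaf $\O_H(2r,d/p)$.
\qed

\section{Complete intersections}
\label{Complete intersections}

Set $c=n+2r$, and assume from now on that $N$ is so large that
$$
\nu=N+r-mr(p-1)-cd
$$
is positive. Every positive value of $\nu$ can be obtained in this way.
Let $X\subset W$ be the zero scheme of $c$ general elements of $M$, let $Y=q^{-1}(X)\subset H$, and let $f:X\ra S$ be the projection.
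The map $Y\ra X$ is a finite universal homeomorphism. The expected dimension of the fibers is
\begin{equation}
\label{relative dimension}
l=N+r-1-c=(\nu-1)+mr(p-1)+c(d-1).
\end{equation}
Since $d\geq6$, we have $l\geq n+3$.

\begin{proposition}
\label{X smooth}
The scheme $X$ is a smooth projective variety contained in $U'$. All fibers of $f$ are geometrically connected of pure dimension $l$.
\end{proposition}

\proof
The system $M$ has no base points and $c>\dim(W\smallsetminus U')$, so $X\subset U'$.
By Proposition \ref{jets} (i) and Bertini's Theorem, the $c$ equations have independent differentials at all points of $X\smallsetminus q(Z)$.
By part (ii), their restrictions to $B'$ have independent differentials at all common zeros.
The same then holds for their preimages under $\iota$, and a fortiori for the equations themselves at the points of $X\cap q(Z)$.
Hence $X$ is smooth of codimension $c$ in $U'$.

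The statement on fibers may be checked for $Y\ra P$. Let $Y_i\subset H$ be cut out by the first $i<c$ equations, and assume by induction that its fibers
have pure dimension $N+r-1-i$. Let $C$ be an irreducible component of a closed fiber.
The system $M$ is free of base points and belongs to a sheaf that is ample on $C$, so it defines a finite morphism on $C$.
Therefore the elements of $M$ that vanish on $C$ form a subspace of codimension at least $\dim(C)+1>n$.
The pairs $(z,\sigma)\in P\times M$ such that $\sigma$ vanishes on a component of the fiber over $z$ form a closed set, by semicontinuity of fiber dimension.
We just saw that its dimension is less than $\dim(M)$. So a general $\sigma$ lowers the dimension of every fiber, which completes the induction.

The geometric fibers of $Y\ra P$ are thus complete intersections of dimension $l\geq1$ in projective space, hence connected.
It follows that $X$ is connected.
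\qed

\begin{proposition}
\label{generic fiber}
The generic fiber $X_\eta$ is geometrically integral, and its locus of non-smoothness has codimension at least $r-s+1$.
In particular $f_*\O_X=\O_S$, and $X_\eta$ is geometrically normal if $r>s$.
\end{proposition}

\proof
By Proposition \ref{smooth locus}, the generic fiber of $U_0'\ra S$ is smooth over $F=k(S)$.
The set $U_0$ is disjoint from $Z$, because $s\geq1$. So $M$ defines an unramified morphism on $U_0'$, and therefore
$M\otimes_kF$ defines one on its generic fiber. By Bertini's Theorem, the $c$-tuples in some dense open subset of the affine space
attached to $M^c\otimes_kF$ cut out a smooth subscheme there. Such a subset contains a general element of $M^c$, as one sees by
expanding the coefficients of a non-zero polynomial in a $k$-basis of $F$. Hence $X_\eta\cap U_0'$ is smooth.

A point of the generic fiber of $U\ra P$ outside $U_0$ lies in a linear subspace given by the vanishing of $r-s+1$ of the $t_j$.
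Since $M$ has no base points, $Y$ meets each of these finitely many subspaces properly. This gives the bound on the codimension.

The scheme $X_\eta$ is regular, so its base changes are Cohen--Macaulay. By Serre's criteria it is geometrically reduced, and geometrically normal for $r>s$.
It is also geometrically connected, whence $H^0(X_\eta,\O_{X_\eta})=F$.
Being normal, it is then geometrically irreducible. Finally, $f_*\O_X$ is finite and birational over $\O_S$, and $S$ is normal.
\qed

\begin{proposition}
\label{canonical X}
The preimage of $\omega_X^{-1}$ on $Y$ is isomorphic to the restriction of
$$
g^*(\omega_P^{-1}\otimes\shL^{\otimes-r})\otimes\O_H(0,\nu).
$$
In particular, $\omega_X^{-1}$ is $f$-ample. It is ample if $\omega_P^{-1}\otimes\shL^{\otimes-r}$ is ample.
\end{proposition}

\proof
By adjunction $\omega_X=(\omega_{U'}\otimes\O_W(0,cd))|X$, and the formula follows from \eqref{canonical W}.
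The displayed sheaf is $g$-ample. Under the last hypothesis it is ample, by the embedding of $H$ into the product of $P$ with a projective space.
Both properties descend along the finite surjections $Y\ra X$ and $P\ra S$.
\qed

\medskip
Observe that the degree $m$ of the admissible system does not appear in the first factor. It only influences the size of $N$.

\begin{proposition}
\label{extremal}
The morphism $f:X\ra S$ is a Mori fibration, and $b_2(X)=b_2(P)+1$.
\end{proposition}

\proof
We use \'etale cohomology with coefficients in $\QQ_\ell$, for a prime $\ell\neq p$.
For a closed point $z\in P$, the complement of $Y_z$ in $H_z=\PP^{l+c}$ is a union of $c$ affine open sets.
By Artin's Vanishing Theorem (\cite{Milne}, Chapter VI, Theorem 7.2) and Mayer--Vietoris, its cohomology vanishes in degrees above $(l+c)+c-1$.
By Poincar\'e duality, its cohomology with compact support vanishes in degrees at most $l$. As $l\geq3$, the maps
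$H^i(H_z)\ra H^i(Y_z)$ are bijective for $i\leq2$. For $i=3$ the source is zero.
Proper base change and the Leray spectral sequence now give
$$
H^2(X)=H^2(Y)=H^2(H)=H^2(P)\oplus\QQ_\ell\cdot\xi,\qquad \xi=c_1(\O_H(0,1)),
$$
where we suppress Tate twists. Thus for every invertible sheaf on $X$ there is a scalar $\lambda$ such that its degree on each curve $C\subset Y$ contracted in $P$ is
$\lambda(\xi\cdot C)$. So all curves contracted by $f$ are numerically proportional. The other conditions were verified in Propositions
\ref{generic fiber} and \ref{canonical X}.
\qed

\section{Fibrations with prescribed base}
\label{Fibrations}

We can now prove the existence theorems. A morphism is called \emph{equidimensional} if all its fibers have the same pure dimension.

\begin{theorem}
\label{main fano}
Let $S$ be a Frobenius sandwich of $\PP^n$, $n\geq1$.
Then there is a smooth Fano variety $X$ of Picard number two with an equidimensional
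Mori fibration $f:X\ra S$ whose generic fiber is geometrically normal.
\end{theorem}

\proof
If the rank is $s=0$ or $s=n$, then $S\simeq\PP^n$ and we take $X=S\times\PP^1$.
Otherwise put $\shL=\O_{\PP^n}(1)$ and $r=s+1\leq n$. Choose an admissible system of length $r$ by Proposition \ref{admissible exist},
and form $X$ as in Section \ref{Complete intersections}.
The sheaf $\omega_P^{-1}\otimes\shL^{\otimes-r}=\O_{\PP^n}(n+1-r)$ is ample, so $X$ is a Fano variety by Proposition \ref{canonical X}.
We have $2\leq\rho(X)\leq b_2(X)=2$. The remaining assertions are Propositions \ref{X smooth}, \ref{generic fiber} and \ref{extremal}.
\qed

\begin{theorem}
\label{main bounded}
Let $S$ be a Frobenius sandwich of a smooth projective variety $P$ of dimension $n\geq1$.
For each $l\geq10pn^2$ there is a smooth projective variety $X$ and a Mori fibration $X\ra S$ with geometrically normal generic fiber,
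all of whose fibers have dimension $l$.
\end{theorem}

\proof
For $s=0$ or $s=n$ the variety $S$ is smooth, and we take $X=S\times\PP^l$.
Otherwise put $r=s+1\leq n$. By Proposition \ref{admissible exist}, there is an admissible system of length $r$ and degree $m=1$ for a suitable $\shL$.
Then $d=3rp$ and $c\leq3n$, so
$$
mr(p-1)+c(d-1)\leq pn+9pn^2\leq l.
$$
According to \eqref{relative dimension}, some value $\nu\geq1$ yields the relative dimension $l$. Now apply the results of Section \ref{Complete intersections}.
\qed

\medskip
By increasing $r$, and with it the relative dimension, one can make the generic fiber smooth outside a set of any prescribed codimension.
We turn to purely inseparable maps of arbitrary height.

\begin{theorem}
\label{main height}
Let $P\ra S$ be a finite purely inseparable surjection from a smooth projective variety to a normal variety.
Then there is a smooth projective variety $X$ and an equidimensional Fano fibration $X\ra S$ with geometrically integral generic fiber.
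\end{theorem}

\proof
Choose fields $k(P)=K_0\supset K_1\supset\cdots\supset K_h=k(S)$ with steps of degree $p$, and let $S_i$ be the normalization of $S$ in $K_i$.
Each $S_i$ is finite over an iterated Frobenius twist of $P$, hence projective.
We prove the following stronger statement by induction on $i$:

\smallskip
\emph{For every integer $a\geq0$ there is a smooth projective variety $X$, a very ample sheaf $\shL_X$ on it, and an equidimensional
surjection $X\ra S_i$ of positive relative dimension with geometrically integral generic fiber,
such that $\omega_X^{-1}\otimes\shL_X^{\otimes-a}$ is relatively ample.}

\smallskip
The theorem is the case $i=h$ and $a=0$. For $i=0$, take $P\times\PP^{a+1}$ and the tensor product of $\O(1)$ with a very ample sheaf from $P$.

Suppose the statement holds for some $i<h$, and let $a$ be given. Choose $V\ra S_i$ and $\shL_V$ as in the statement for the integer $2pa+1$, and put $E=k(V)$.
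We have $K_i^p\subset K_{i+1}\subset K_i$, so there is a $p$-basis $y,z_2,\ldots,z_n$ of $K_i$ with $K_{i+1}=K_i^p(z_2,\ldots,z_n)$.
Since $K_i\subset E$ is separable, it extends to a $p$-basis of $E$.
Let $E_0\subset E$ be generated over $E^p$ by all members of the latter except $y$. Then $K_{i+1}\subset E_0$ and
$$
E=E_0(y)=E_0\otimes_{K_{i+1}}K_i.
$$
So $E_0$ is geometrically integral over $K_{i+1}$. Let $Q$ be the Frobenius sandwich of $V$ with function field $E_0$. It has rank one.
From $\O_Q=\O_V\cap E_0$ we get a morphism $Q\ra S_{i+1}$. It agrees with $V\ra S_i$ on underlying spaces, hence is equidimensional.

Now apply Section \ref{Complete intersections} to $(V,Q,\shL_V)$, with an admissible system of length $r=1$ and with $\nu>ad$.
This yields a smooth projective variety $X$ and a morphism $X\ra Q$. The composition $X\ra S_{i+1}$ is equidimensional with geometrically integral generic fiber,
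because both factors have these properties. The sheaf $\shL_X=\O_W(2p,d)|X$ is very ample by Proposition \ref{jets} (iii).
By Proposition \ref{canonical X}, the preimage of $\omega_X^{-1}\otimes\shL_X^{\otimes-a}$ on $Y$ is the restriction of
$$
g^*\bigl(\omega_V^{-1}\otimes\shL_V^{\otimes-(2pa+1)}\bigr)\otimes\O_H(0,\nu-ad).
$$
This is ample relative to $S_i$, by the choice of $V$ and the embedding of $H$ into the product of $V$ with a projective space.
Since $Y\ra X$ and $S_i\ra S_{i+1}$ are finite and surjective, the statement holds for $i+1$.
\qed

\section{Singularities of the base}
\label{Singularities}

It remains to exhibit Frobenius sandwiches with bad singularities. The two examples below are of a classical type,
and we include the short verifications.

Let $S_0\subset\AA^{n+1}$ be a normal hypersurface given by an equation $z^p=\varphi(x_1,\ldots,x_n)$.
Its coordinate ring lies between $k[x_1,\ldots,x_n]$ and $k[x_1^{1/p},\ldots,x_n^{1/p}]$.
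Regard the $x_i^{1/p}$ as affine coordinates on $\PP^n$. Then $S_0$ is an open subset of the Frobenius sandwich of $\PP^n$
with function field $k(S_0)$. So all singularities of this form occur on the bases in Theorems \ref{main fano} and \ref{main bounded}.

\begin{proposition}
\label{not lc}
Let $b\geq5$ be prime to $p$. Then the surface $z^p=x^b+y^b$ is normal and Gorenstein, but not log canonical.
\end{proposition}

\proof
By the Jacobian Criterion the origin is the only singular point, so the hypersurface is normal.
Grade its coordinate ring by $\deg(x)=\deg(y)=p$ and $\deg(z)=b$. As these degrees are coprime, there is a homogeneous fraction $u$ of degree one,
and the function field is $K(u)$, where $K$ is the field of homogeneous fractions of degree zero.
The $u$-adic valuation on $K(u)$ belongs to a prime divisor $E$ with center at the origin.

The dualizing sheaf is generated by $x^{1-b}\,dy\wedge dz$. This form is homogeneous of degree
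$w=2p-(p-1)b$, hence equals $u^{w-1}\,\alpha\wedge du$ for some non-zero $\alpha\in\Omega^1_{K/k}$.
So the discrepancy of $E$ is $w-1$. We have $w\leq5-3p<0$, and the discrepancy is less than $-1$.
\qed

\begin{proposition}
\label{not CM}
Let $R\subset k[x_1,x_2,x_3]$ be the kernel of $D=\sum_{i=1}^3 x_i^2\partial/\partial x_i$.
Then $\Spec(R)$ is an open subset of a Frobenius sandwich of $\PP^3$, and is not Cohen--Macaulay.
\end{proposition}

\proof
The sandwich is the one whose function field is the kernel of $D$ on $k(\PP^3)$.
Let $\maxid\subset R$ be the image of the origin and $T=\Spec(R)\smallsetminus\{\maxid\}$.
We have $D^p=0$, and $D$ vanishes only at the origin. By Lemma \ref{trace}, locally on $T$ there are functions $h$ on $\AA^3$ with $D^{p-1}(h)=1$.
So the equation $D(y)=1$ has local solutions, and these form a torsor under $\O_T$.

Suppose $R$ is Cohen--Macaulay. Then $H^1(T,\O_T)=H^2_\maxid(R)=0$, and there is a solution $y$ on $\AA^3\smallsetminus\{0\}$.
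This is a polynomial. But then $D(y)$ vanishes at the origin, which is absurd.
\qed

\medskip
Inserting these sandwiches into Theorem \ref{main fano}, we obtain:

\begin{theorem}
\label{main singularities}
Over every algebraically closed field of characteristic $p>0$, there are smooth Fano varieties $X_1,X_2$ of Picard number two
and equidimensional Mori fibrations $X_i\ra S_i$ with geometrically normal generic fibers such that:
\begin{enumerate}
\item The base $S_1$ is a surface that is not log canonical.
\item The base $S_2$ is a threefold that is not Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Using Theorem \ref{main bounded} with $n=2$ instead, we get the following statement in fixed dimension:

\begin{corollary}
Every normal surface singularity $z^p=\varphi(x,y)$ occurs on the base of a Mori fibration
whose total space is smooth of dimension $40p+2$.
\end{corollary}

\begin{thebibliography}{99}

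\bibitem{ABW}
M.\ Andreatta, E.\ Ballico, J.\ Wi\'sniewski:
Vector bundles and adjunction.
Internat.\ J.\ Math.\ 3 (1992), 331--340.

\bibitem{Birkar}
C.\ Birkar:
Singularities on Fano fibrations and beyond.
arXiv:2305.18770.

\bibitem{Ekedahl}
T.\ Ekedahl:
Foliations and inseparable morphisms.
In: Algebraic geometry, Bowdoin 1985, Proc.\ Sympos.\ Pure Math.\ 46, Part 2, pp.\ 139--149.
Amer.\ Math.\ Soc., Providence, 1987.

\bibitem{Fujino}
O.\ Fujino:
Applications of Kawamata's positivity theorem.
Proc.\ Japan Acad.\ Ser.\ A Math.\ Sci.\ 75 (1999), 75--79.

\bibitem{Jouanolou}
J.-P.\ Jouanolou:
Th\'eor\`emes de Bertini et applications.
Progr.\ Math.\ 42. Birkh\"auser, Boston, 1983.

\bibitem{Kollar}
J.\ Koll\'ar:
Extremal rays on smooth threefolds.
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 24 (1991), 339--361.

\bibitem{Milne}
J.\ Milne:
\'Etale cohomology.
Princeton University Press, Princeton, 1980.

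\bibitem{MB}
L.\ Moret-Bailly:
Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$.
Ast\'erisque 86 (1981), 109--140.

\bibitem{Mumford}
D.\ Mumford:
Abelian varieties.
Oxford University Press, London, 1970.

\bibitem{PS}
Yu.\ Prokhorov, V.\ Shokurov:
Towards the second main theorem on complements.
J.\ Algebraic Geom.\ 18 (2009), 151--199.

\bibitem{Serre}
J.-P.\ Serre:
Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.
In: Symposium internacional de topolog\'ia algebraica, pp.\ 24--53. Mexico City, 1958.

\bibitem{Tanaka 2020}
H.\ Tanaka:
Pathologies on Mori fibre spaces in positive characteristic.
Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ 20 (2020), 1113--1134.

\bibitem{Tanaka 2026}
H.\ Tanaka:
Unboundedness of regular del Pezzo surfaces over imperfect fields.
arXiv:2611.24087.

\bibitem{WW}
J.\ Waldron, J.\ Witaszek:
An irregular smooth Fano fourfold in positive characteristic.
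arXiv:2609.29924.

\end{thebibliography}

\end{document}
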